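\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\br}{{\boldsymbol\rho}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Fast algorithms for Hasselmann's collision integral]
{Fast algorithms of optimal order for Hasselmann's four-wave collision integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The accurate evaluation of the nonlinear transfer between ocean waves is a long-standing
obstacle in wave forecasting. We determine its asymptotic cost on deep water, with the exact
interaction coefficient and on any bounded band of wave numbers. For an arbitrary spectrum
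with $N^2$ modes we evaluate the transfer with spectral accuracy in $O(N^{3+\eta})$
operations, for every $\eta>0$, where quadrature on the resonant manifold takes $O(N^5)$.
For spectra of class $C^s$ we reach accuracy $\varepsilon$ in $O(\varepsilon^{-2/s-\eta})$
operations, set-up included, and we prove that the exponent $2/s$ is optimal.
Convergence of the resulting time-dependent scheme is also proved.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hasselmann's equation \cite{Ha} governs the spectrum of a random field of weakly nonlinear
gravity waves. On deep water, for $x,k\in\R^2$ and in suitable units, it reads
\[
\partial_t n+\nabla\omega\cdot\nabla_x n=Q(n)+S,\qquad \omega(k)=|k|^{1/2}.
\]
Here $n(t,x,k)$ is the density of wave action and $S$ accounts for wind and breaking.
The nonlinear transfer $Q$ acts on the variable $k$ alone:
\begin{multline}\label{Q}
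Q(n)(k_1)=\int |T|^2\,\big[n_3n_4(n_1+n_2)-n_1n_2(n_3+n_4)\big]\\
\times\delta(k_1+k_2-k_3-k_4)\,\delta(\Omega)\,dk_2\,dk_3\,dk_4,
\end{multline}
where $n_j=n(k_j)$, $\omega_j=\omega(k_j)$ and $\Omega=\omega_1+\omega_2-\omega_3-\omega_4$.
The coefficient $T$ is an algebraic function of the four wave vectors, recalled in the
Appendix. The operator conserves action, momentum and energy and produces entropy:
\[
\int Q(n)\,(1,k,\omega)\,dk=0,\qquad \int\frac{Q(n)}{n}\,dk\ge0 .
\]
For the local Cauchy theory we refer to \cite{PW,DIP}.

A forecast model needs $Q$ at every point of the ocean and at every time step. On a grid of
$N\times N$ wave vectors, two kinds of method are in use.
\begin{enumerate}
\item The so-called exact methods \cite{Webb,Mas,TR,HH,Lav,vV06} integrate, for each $k_1$,
over the three-dimensional manifold of resonant quadruplets. Resolving this manifold at the
scale of the grid takes of the order of $N^5$ operations.
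\item The discrete interaction approximation \cite{DIA} and its extensions \cite{PF,Tol}
keep a few shapes of quadruplets. They take $O(N^2)$ operations, but with a fixed set of
shapes they do not converge to $Q$.
\end{enumerate}
Operational models use the second kind. Obtaining the accuracy of the first at a cost close
to that of the second has been an open problem since the 1980s; see \cite{PF,vV12}.

For the Boltzmann equation, translation invariance turns the collision operator into a
weighted convolution of Fourier coefficients \cite{PR}, which can be expanded into ordinary
convolutions \cite{MP,GHHH}. Such methods have been extended to wave and quantum kinetic
equations with quadratic dispersion \cite{QSW,BN}, with a number of convolutions
proportional to the number of nodes of a quadrature in the collision parameters. Spectral
methods for three-wave equations with other dispersion laws are given in \cite{LT}. The
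operator \eqref{Q} presents three further difficulties. It is not invariant under
translations of $k$. Its coefficient depends on $|k_1+k_2|$, $|k_1-k_3|$ and $|k_1-k_4|$
simultaneously, and is singular where these vanish. Finally the resonant manifold is itself
singular. To our knowledge, no convergent method with a proved cost below $N^5$ was
available.

In this paper we give two such methods. Both use the exact coefficient, on an arbitrary
bounded band of wave numbers, and $\eta>0$ is arbitrary.

The first applies to any spectrum with $N^2$ modes. It costs $O(N^{3+\eta})$ operations and
its error is smaller than any prescribed power of $1/N$ (Theorem~\ref{full}). It rests on a
dyadic decomposition which leaves, on each piece, only one singular variable, and this
variable becomes the shift in a discrete correlation.

The second applies to spectra of H\"older class $C^s$. After a set-up of $O(N^{2+\eta})$
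operations it costs $O(N^2\log^2N)$ per evaluation, with error $O(N^{-s}\log^2N)$
(Theorem~\ref{sparse}). No method that reads $N^2$ values of the spectrum can guarantee an
error $o(N^{-s})$ (Theorem~\ref{lower}). The complexity of the problem is therefore
$\varepsilon^{-2/s+o(1)}$, against $\varepsilon^{-5/s}$ for quadrature at the scale of the
grid. The main work here is an anisotropic quadrature which produces the weights in
quasi-linear time.

Several ingredients are borrowed. The reduction of a collision operator to a sum of
convolutions, by a rectangle rule in an auxiliary variable, is due to Mouhot and Pareschi
\cite{MP}. Writing a frequency constraint as a time integral is classical, and products in
space and time are used computationally in \cite{RGN}. Scale invariance was used by Tracy
and Resio \cite{TR} to tabulate resonant loci, and Fourier series in $\log|k|$ are used for
mode-coupling integrals in \cite{FPT}. The truncation of a multilinear convolution to a
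hyperbolic cross is due to Faou, Nobile and Vuillot \cite{FNV}, after Smolyak; see also
\cite{NTW}.

Section~\ref{rep} puts the operator in the form of a weighted convolution. Sections
\ref{fast} and \ref{quasi} contain the two algorithms and their analysis. The properties of
$T$ that we need are checked in the Appendix.

We count as one operation an arithmetic operation, a comparison, a rounding, or the
evaluation of an elementary function or of a fixed cut-off function, all done exactly.
Constants may depend on the band, the cut-offs and the exponents, but never on $N$.

\section{Log-polar representation and approximation of the collision operator}\label{rep}

\subsection{The collision operator on a bounded band}

We parametrize the quadruplets with $k_1+k_2=k_3+k_4$ by
\[
p=k_1+k_2,\qquad q=k_1-k_3,\qquad r=k_1-k_4,
\]
so that
\begin{equation}\label{pqr}
2k_1=p+q+r,\quad 2k_2=p-q-r,\quad 2k_3=p-q+r,\quad 2k_4=p+q-r.
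\end{equation}
The symbol $\delta(\Omega)$ denotes the surface measure on the regular part of
$\{\Omega=0\}$ divided by $|\nabla\Omega|$. It gives no mass to affine subspaces of
codimension two.

Let $\A$ be a compact annulus centred at the origin and not containing it. We shall use the
following properties of a dispersion law $\omega$ and a kernel $W(p,q,r)$.
\begin{itemize}
\item[(H1)] $\omega\in C_c^\infty(\R^2)$ is real, and
$|\nabla\omega(k)-\nabla\omega(k')|\ge c|k-k'|$ for $k,k'\in\A$.
\item[(H2)] $W\ge0$ vanishes unless all $k_j$ lie in $\A$. It is smooth where $p,q,r\ne0$,
and for all multi-indices
\[
|\partial_p^\alpha\partial_q^\beta\partial_r^\gamma W|
\le C_{\alpha\beta\gamma}|p|^{-|\alpha|}|q|^{-|\beta|}|r|^{-|\gamma|}.
\]
\end{itemize}

\begin{lemma}\label{coef}
The law $|k|^{1/2}$, modified outside a neighbourhood of $\A$, satisfies {\rm(H1)}. The
product of $|T|^2$ with any smooth nonnegative function supported in $\A^4$ satisfies
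{\rm(H2)}. Moreover $T$ is continuous for nonzero $k_j$, invariant under rotations,
homogeneous of degree three, and nonzero when $k_1=k_2=k_3=k_4$.
\end{lemma}

This is proved in the Appendix. Under (H1) the function $\Omega$ is smooth on $\R^6$ and
vanishes on $\{q=0\}$ and on $\{r=0\}$. Taylor's formula gives
\begin{equation}\label{prod}
\Omega=\sum_{i,j=1}^2q_ir_j\,G_{ij}(p,q,r),
\end{equation}
where the $G_{ij}$ are bounded together with all their derivatives.

Now fix $R>0$ and a smooth radial function $\chi\not\equiv0$, with $0\le\chi\le1$, supported
in the band $\{|\log|k||\le R\}$. We denote by $Q^\chi$ the operator \eqref{Q} with $|T|^2$
replaced by $|T|^2\chi(k_1)\chi(k_2)\chi(k_3)\chi(k_4)$. The new factor is symmetric, so
$Q^\chi$ has the same conservation laws and entropy inequality as $Q$.

\medskip\noindent{\bf Remark:} If $n$ is supported in a compact annulus, then
$Q(n)=Q^\chi(n)$ as soon as $\chi=1$ on a large enough band. Indeed each monomial in
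\eqref{Q} confines three of the waves, say $k_1,k_2,k_3$. Then $|k_4|$ is bounded above, and
the inequality $\omega_3\le(\omega_1^2+\omega_2^2)^{1/2}+\omega_4$ together with $\Omega=0$
gives $2\omega_4\ge(2-\sqrt2)\min(\omega_1,\omega_2)$.

\subsection{Application to spectral methods}

Put $z=(\log|k|,\arg k)$. Dilations and rotations of $k$ become translations of $z$. We
periodize on the torus
\[
\T=(\R/6R\Z)\times(\R/2\pi\Z),\qquad
e_\xi(z)=\exp\Big(i\frac{\pi\xi_1z_1}{3R}+i\xi_2z_2\Big),\quad\xi\in\Z^2,
\]
and say that a trigonometric polynomial has degree $N$ if its modes satisfy
$|\xi|_\infty\le N$.

Let $\phi\ge0$ be smooth, equal to one on $[-2R,2R]$ and supported in $[-3R,3R]$. For
$k_1=(1,0)$ consider the measure
\begin{equation}\label{mu}
d\mu=|T|^2\prod_{j=2}^4\phi(\log|k_j|)\;\delta(\Omega)\,dq\,dr ,
\end{equation}
and write $z^j$ for the log-polar coordinates of $k_j$. We shall see in the proof of
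Theorem~\ref{full} that $\mu$ is finite. For functions on $\T$ set
\begin{equation}\label{B}
B(f_2,f_3,f_4)(z)=\int f_2(z+z^2)f_3(z+z^3)f_4(z+z^4)\,d\mu .
\end{equation}
By homogeneity and rotation invariance, with $\tilde n=\chi n$ and
$\varpi=\chi|k|^{19/2}$,
\begin{equation}\label{QB}
Q^\chi(n)=\varpi\Big\{B(\tilde n,\tilde n,\tilde n)
+n\big[B(\chi,\tilde n,\tilde n)-B(\tilde n,\chi,\tilde n)-B(\tilde n,\tilde n,\chi)\big]\Big\}.
\end{equation}
The periodization creates no error. For $z$ in the band, the first coordinate of $z+z^j$
stays in $[-4R,4R]$ and meets no other copy of the band. Also $\phi=1$ whenever the four
waves are in the band. From now on we regard $n$ as a function on $\T$.

In Fourier variables $B$ is a weighted convolution,
\begin{equation}\label{conv}
\widehat{B(f_2,f_3,f_4)}(\zeta)=\sum_{\xi^2+\xi^3+\xi^4=\zeta}
\beta(\xi^2,\xi^3,\xi^4)\,\hat f_2(\xi^2)\hat f_3(\xi^3)\hat f_4(\xi^4),
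\end{equation}
with kernel modes $\beta=\int\prod_{j=2}^4e_{\xi^j}(z^j)\,d\mu$. For polynomials of degree
$N$ a direct summation takes of the order of $N^6$ operations.

We recall two standard tools. The first is the transposition principle
\cite[Chapter~13]{BCS}: a linear straight-line program, run backwards, computes the
transposed map at the same cost, up to a constant factor and the number of inputs and
outputs.

The second is the nonuniform FFT \cite{DR}, in the following simple form. Let $\eta,A>0$.
A trigonometric polynomial $f$ in a fixed number of variables, with modes in a box of
cardinality $D=O(N^2)$, can be evaluated at $P$ points with error $O(N^{-A}\|f\|_\infty)$ in
$O(DN^\eta+P)$ operations. It suffices to oversample by a small power of $N$ and to
interpolate locally with a high fixed degree; the error is controlled by Bernstein's
inequality. By transposition, all the sums $\sum_{i\le P}w_ie_\xi(z_i)$ with $\xi$ in the box
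are obtained at the same cost, with error $O(N^{-A}\sum|w_i|)$.

\section{Fast spectral algorithm for arbitrary spectra}\label{fast}

Throughout this section we assume (H1) and (H2), and we study the form
\[
\Lambda(f_1,f_2,f_3,f_4)=\int W\prod_{j=1}^4f_j(k_j)\,\delta(\Omega)\,dp\,dq\,dr .
\]
We call $f$ \emph{$N$-smooth} if $\|\partial^\alpha f\|_\infty\le C_\alpha N^{|\alpha|}$ for
all $\alpha$, with given constants $C_\alpha$.

\subsection{A discrete resonance condition}

Both algorithms use the following quadrature.

\begin{lemma}\label{quad}
Let $a\in C_c^\infty(\R^m)$, let $\Phi$ be smooth and real, and let $\Sigma\ge1$. Assume that
on $\supp a$
\[
|\partial^\alpha a|\le C_\alpha\ \ (|\alpha|\ge0),\quad
|\partial^\alpha\Phi|\le C_\alpha\ \ (|\alpha|\ge1),\quad
|\nabla\Phi|\ge c,\quad|\Phi|\le\Sigma .
\]
Then $|\int a\,\delta(\Phi)\,dy|\le C|\supp a|$. Moreover, for all $K\ge1$ and $M>0$,
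\begin{equation}\label{rule}
\int a\,\delta(\Phi)\,dy=\frac{K^{-2m}}{2\Sigma}\sum_{|l|\le K\Sigma}\;
\sum_{y\in K^{-2}\Z^m}a(y)\,e^{i\pi l\Phi(y)/\Sigma}+O\big(K^{-M}|\supp a|\big).
\end{equation}
The constants depend only on $m$, $M$, $c$ and the $C_\alpha$.
\end{lemma}

\begin{proof}
Let $I(t)=\int ae^{it\Phi}dy$. Repeated integration by parts along $\nabla\Phi$ gives
$|I(t)|\le C_M(1+|t|)^{-M}|\supp a|$ for every $M$. Now $I$ is the Fourier transform of
$D(\tau)=\int a\,\delta(\Phi-\tau)\,dy$, a smooth function supported in $[-\Sigma,\Sigma]$.
Fourier inversion gives the first claim, and the Fourier series of $D$ on this interval gives
\[
D(0)=\frac1{2\Sigma}\sum_{l\in\Z}I(\pi l/\Sigma).
\]
The terms with $|l|>K\Sigma$ contribute $O(K^{-M}|\supp a|)$ for every $M$. In the other
terms $|t|\le\pi K$, so the derivatives of order $M$ of $ae^{it\Phi}$ are $O(K^M)$. By
Poisson summation, for $M>m$ the rectangle rule of mesh $K^{-2}$ computes $I(t)$ with error
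$O(K^{-M}|\supp a|)$. The weights $1/(2\Sigma)$ of these terms add up to $O(K)$, and $M$ is
arbitrary.
\end{proof}

\subsection{Dyadic expansion of the kernel}

Let $\psi\ge0$ be smooth and supported in $\{1/2\le|x|\le2\}$, with
$\sum_{\rho\in2^\Z}\psi(x/\rho)=1$ for $x\neq0$. For a dyadic triple
$\br=(\rho_p,\rho_q,\rho_r)$ let
\[
W_\br=W\,\psi(p/\rho_p)\,\psi(q/\rho_q)\,\psi(r/\rho_r).
\]
If $W_\br\not\equiv0$, the largest of the three scales is comparable to one, because
$k_1\in\A$. Put
\[
\ell_x=\min(\rho_x,1/N)\quad(x=p,q,r),\qquad g=\min(\ell_q,\ell_r)\max(\rho_q,\rho_r).
\]

\begin{lemma}\label{phase}
Let the $f_j$ be $N$-smooth. In the variables $y=(p/\ell_p,q/\ell_q,r/\ell_r)$, the functions
$a=W_\br\prod f_j(k_j)$ and $\Phi=\Omega/g$ satisfy the assumptions of Lemma~\ref{quad},
uniformly in $\br$ and $N$, with $\Sigma=C\max\big(1,N\min(\rho_q,\rho_r)\big)$.
\end{lemma}

\begin{proof}
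The bounds on $a$ follow from (H2). By symmetry assume $\rho_q\le\rho_r$, so that
$\ell_q\le\ell_r$ and $g=\ell_q\rho_r$. By \eqref{prod} we have $|\Omega|\le C\rho_q\rho_r$,
which gives the value of $\Sigma$.

A derivative in $y$ of the right-hand side of \eqref{prod} falls on $q_i$, on $r_j$ or on
$G_{ij}$. Hence for $|\alpha|\ge1$
\[
|\partial_y^\alpha\Omega|\le C_\alpha\big(\ell_q\rho_r+\rho_q\ell_r+\rho_q\rho_r/N\big)
\le C'_\alpha\,g .
\]
Finally, with $\omega_j'=\nabla\omega(k_j)$, formula \eqref{pqr} gives
\[
\nabla_q\Omega+\nabla_r\Omega=\omega_1'-\omega_2',\qquad
\nabla_q\Omega-\nabla_r\Omega=\omega_3'-\omega_4'.
\]
Since $k_1-k_2=q+r$ and $k_3-k_4=r-q$, assumption (H1) yields
$|\nabla_q\Omega|+|\nabla_r\Omega|\ge c|r|$. Thus $|\nabla_y\Omega|\ge c'\ell_q\rho_r$.
\end{proof}

Taking $N=1$ and $f_j=1$ in the two lemmas, we find
\begin{equation}\label{mass}
\int W_\br\,\delta(\Omega)\,dp\,dq\,dr\le C\rho_p^2\rho_q\rho_r .
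\end{equation}
In particular $W\delta(\Omega)$ has finite mass, and the pieces having a scale below
$\varepsilon$ have total mass $O(\varepsilon)$.

\subsection{Reduction to discrete correlations}

\begin{proposition}\label{form}
Let $\eta>0$ and $A\ge1$. There is a quadrilinear form $\Lambda_N$, computed from point values
of its arguments in $O(N^{3+\eta})$ operations, such that
$|\Lambda-\Lambda_N|\le CN^{-A}$ on $N$-smooth functions. Moreover
$|\Lambda_N|\le CN^C\prod\|f_j\|_\infty$ for all bounded functions.
\end{proposition}

\begin{proof}
We drop the pieces having a scale below $N^{-A}$. There remain $O(\log^2N)$ pieces, and on
each of them $g\ge N^{-2A}$. Let $K=\lceil N^{\eta_0}\rceil$, with $\eta_0$ small. We call an
error negligible if it is $O(N^{-M})$ for every $M$.

Fix a piece, and rename $p,q,r$ as $u,v,w$ so that $\rho_u\le\rho_v\le\rho_w$. By Lemmas
\ref{quad} and \ref{phase}, its contribution is, up to a negligible error, a known constant
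times
\begin{equation}\label{sum}
\sum_t\sum_{u,v,w}W_\br\prod_{j=1}^4F_j^t(k_j),\qquad F_j^t=f_j\,e^{\pm it\omega},
\end{equation}
with the sign $+$ for $j=1,2$. Each variable $x$ runs over a lattice of mesh $K^{-2}\ell_x$.
As $\min(\rho_q,\rho_r)\le\rho_v$, the variable $t$ takes $O(K\max(1,N\rho_v))$ values.

If $\rho_v<1/N$, then \eqref{sum} has $O(K^{13}N^2)$ terms, and we add them up directly.

Assume now that $\rho:=\rho_v\ge1/N$, so that $\ell_v=\ell_w=1/N$. We apply Lemma~\ref{quad}
with $X=w+v$ and $Y=w-v$ in place of $v$ and $w$. Thus $X$ and $Y$ run over $h\Z^2$, where
$h=1/(K^2N)$. By \eqref{pqr}, the four wave vectors are, up to sign and order,
\begin{equation}\label{four}
\frac{X+u}2,\qquad\frac{X-u}2,\qquad\frac{Y+u}2,\qquad\frac{Y-u}2 .
\end{equation}
Only the kernel couples $X$ with $Y$.

Let $\theta\in C_c^\infty((-1,1)^2)$ have integer translates adding up to one. We split
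$W_\br$ into $O(\rho^{-2})$ cells
\[
V=W_\br\,\theta\big((w-w_0)/\rho\big),\qquad w_0\in\rho\Z^2 .
\]
On $\supp V$, the variables $X$ and $Y$ lie in $w_0+[-3\rho,3\rho]^2$, and the vectors
\eqref{four} lie in the square $U=w_0/2+[-3\rho,3\rho]^2$. So we may restrict the sum to
$|u|\le2\rho_u$ and to vectors \eqref{four} in $U$. The latter restriction forces
$X,Y\in w_0+[-6\rho,6\rho]^2$.

For fixed $u$, the derivatives of order $m$ of $V$ in $(X,Y)$ are $O(\rho^{-m})$. On this last
square we may therefore replace $V$, with negligible error, by its trigonometric interpolant
of degree $K$,
\[
\sum_{|\nu|_\infty,|\nu'|_\infty\le K}V_{\nu\nu'}(u)\,E_\nu(X)E_{\nu'}(Y),\qquad
E_\nu(X)=e^{i\pi\nu\cdot X/(6\rho)} .
\]
For each $u$ the coefficients are given by one FFT of size $O(K^4)$. The singular variable
$u$ is not expanded.

Let $F_a,F_b,F_c,F_d$ be the functions $F_j^t$, reordered and reflected according to
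\eqref{four}, and restricted to $U$. For given $t$ the contribution of the cell becomes
\[
\sum_u\sum_{\nu,\nu'}V_{\nu\nu'}(u)\,S_\nu(u)\,S'_{\nu'}(u),\qquad
S_\nu(u)=\sum_X(E_\nu F_a)\Big(\frac{X+u}2\Big)\,(E_\nu F_b)\Big(\frac{X-u}2\Big),
\]
with $S'$ defined in the same way from $F_c$ and $F_d$.

If $\rho_u\ge1/N$, then $u\in h\Z^2$ and $S_\nu$ is a discrete correlation on the lattice
$\frac h2\Z^2$. Its arrays have size $O(K^4N^2\rho^2)$, and we compute it by FFT. If
$\rho_u<1/N$, then $u$ takes $O(K^4)$ values, and we compute each sum directly. In both
cases a cell costs $O(K^{10}N^2\rho^2\log N)$ for each $t$. The whole piece costs
\[
O\big(\rho^{-2}\cdot KN\rho\cdot K^{10}N^2\rho^2\log N\big)=O(K^{11}N^3\log N).
\]

Summing over the pieces and taking $\eta_0=\eta/14$ gives the stated cost. In each piece the
absolute values of the quadrature weights add up to $O(K/g)$. This gives the last assertion,
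and it shows that the interpolation errors remain negligible after summation.
\end{proof}

\subsection{Spectral accuracy and cost}

\begin{theorem}\label{full}
Let $\eta,A>0$, and let $f_2,f_3,f_4$ be trigonometric polynomials of degree $N$ on $\T$. In
$O(N^{3+\eta})$ operations one can compute a trigonometric polynomial at uniform distance at
most $CN^{-A}\prod\|f_j\|_\infty$ from $B(f_2,f_3,f_4)$. The same holds for $Q^\chi(n)$,
with error $CN^{-A}\|n\|_\infty^3$, when $n$ has degree $N$.
\end{theorem}

\begin{proof}
Let $\vartheta\in C_c^\infty(\R)$ be nonnegative, with translates by $6R\Z$ adding up to one.
Since $dz=|k|^{-2}dk$, undoing the scaling in \eqref{B} gives
\[
\int_\T f_1\,B(f_2,f_3,f_4)\,dz=\Lambda(f_1,f_2,f_3,f_4),
\]
where $W$ is a constant multiple of
\[
|T|^2\,|k_1|^{-23/2}\,\vartheta(\log|k_1|)\prod_{j=2}^4\phi\big(\log(|k_j|/|k_1|)\big).
\]
By Lemma~\ref{coef} this kernel satisfies (H2) for a suitable annulus $\A$. Taking all the
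$f_j$ equal to one and using \eqref{mass}, we see that $\mu$ is finite. Hence
\begin{equation}\label{bounded}
\|B(f_2,f_3,f_4)\|_\infty\le C\prod\|f_j\|_\infty .
\end{equation}

Now let $f_1$ have degree $3N$, and normalize all the $f_j$ in $L^\infty$. We view them as
functions of $k$ and multiply them by a cut-off equal to one on $\A$. By Bernstein's
inequality they are $N$-smooth. We apply Proposition~\ref{form} with exponent $A+2$, and we
obtain the point values by the nonuniform FFT, accurately enough to absorb the factor $N^C$.

For fixed $f_2,f_3,f_4$ this is a linear program of length $O(N^{3+\eta})$ in the Fourier
coefficients of $f_1$. Its transpose returns its values on all the $e_{-\zeta}$ with
$|\zeta|_\infty\le3N$. These give all the Fourier coefficients of $B(f_2,f_3,f_4)$, each with
error $O(N^{-A-2})$, and the first claim follows.

For the second claim we replace $\chi$ and $\varpi$ in \eqref{QB} by their trigonometric
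interpolants of degree $N$. By \eqref{bounded} the error is $O(N^{-A}\|n\|_\infty^3)$. There
remain four evaluations of $B$ and a few products, which are computed by FFT.
\end{proof}

\noindent{\bf Remark:} Proposition~\ref{form} uses no invariance under dilations or
rotations. It applies to every four-wave operator in the plane that satisfies (H1) and (H2).

\section{Quasi-linear algorithm for H\"older spectra}\label{quasi}

In this section $s>0$ is fixed and $N=2^J$ with $J\ge1$.

\subsection{A sparse collision operator}

Let $G_j$ be the uniform grid of $\T$ with $2^{j+2}$ points in each direction. These grids
are nested. Let $\Upsilon\in C_c^\infty((-2,2)^2)$ be equal to one on $[-1,1]^2$, and define
the discrete de la Vall\'ee Poussin operator
\[
I_jf=\sum_\xi\Upsilon(2^{-j}\xi)\Big(\frac1{|G_j|}\sum_{z\in G_j}f(z)e_{-\xi}(z)\Big)e_\xi .
\]
It reproduces the polynomials of degree $2^j$, and its kernel is bounded by
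$C4^j(1+2^j|z|)^{-3}$. Writing $\|f\|_G=\max_{G_J}|f|$ and using Jackson's theorem, we get
\begin{equation}\label{jack}
\|I_jf\|_\infty\le C\|f\|_G\quad(j\le J),\qquad
\|f-I_jf\|_\infty\le C2^{-js}\|f\|_{C^s}\quad(j\ge0).
\end{equation}
Put $\Delta_0=I_0$ and $\Delta_j=I_j-I_{j-1}$. Following \cite{FNV,NTW} we set
\begin{equation}\label{BJ}
B_J(f_2,f_3,f_4)=\sum_{j_2+j_3+j_4\le J}B(\Delta_{j_2}f_2,\Delta_{j_3}f_3,\Delta_{j_4}f_4).
\end{equation}
We let $Q_J$ be the map on grid functions on $G_J$ obtained by replacing $B$ with $B_J$ in
\eqref{QB}.

\begin{lemma}\label{stab}
Let $\varepsilon_J=J^22^{-Js}$. Then
\begin{align}
\|(B-B_J)(f_2,f_3,f_4)\|_\infty&\le C\varepsilon_J\prod\|f_j\|_{C^s},\label{s1}\\
\|B_J(f_2,f_3,f_4)\|_\infty&\le C\|f_2\|_G\|f_3\|_{C^s}\|f_4\|_{C^s},\label{s2}\\
\|B_J(f_2,f_3,f_4)\|_\infty&\le CJ^2\prod\|f_j\|_G,\label{s3}
\end{align}
and \eqref{s2} also holds with the roles of the three arguments permuted.
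\end{lemma}

\begin{proof}
By \eqref{jack} we have $\|\Delta_jf\|_\infty\le C2^{-js}\|f\|_{C^s}$. For each $m>J$, the sum
\eqref{BJ} omits $O(m^2)$ terms with $j_2+j_3+j_4=m$. By \eqref{bounded} each is at most
$C2^{-ms}\prod\|f_j\|_{C^s}$, which proves \eqref{s1}. The other bounds follow from
\eqref{bounded}, \eqref{jack} and the identity
\[
B_J(f_2,f_3,f_4)=\sum_{j+j'\le J}B(I_{J-j-j'}f_2,\Delta_jf_3,\Delta_{j'}f_4).\qedhere
\]
\end{proof}

\subsection{Computation of the kernel modes}

The operator $B_J$ involves the kernel modes in the boxes
\begin{equation}\label{box}
|\xi^i|_\infty\le2^{j_i+1}\quad(i=2,3,4),\qquad j_2+j_3+j_4=J .
\end{equation}
There are $O(J^2)$ boxes, with $O(N^2)$ modes each. A quadrature resolving frequency $N$ in
all three directions of the resonant manifold would need $N^3$ nodes. We avoid this by
refining only in the variable that carries the highest frequency.

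\begin{proposition}\label{modes}
For all $\eta>0$ and $A\ge1$, the kernel modes in the boxes \eqref{box} can be computed with
error $O(N^{-A})$ in $O(N^{2+\eta})$ operations.
\end{proposition}

\begin{proof}
Fix a box. Let $H$ be the largest and $L$ the second largest of the numbers $2^{j_i}$, so that
$HL\le N$.

\smallskip\noindent\emph{Step 1: coordinates.}
In \eqref{mu} the vector $k_1$ is fixed, and
\[
k_2=p-k_1,\qquad k_3=k_1-q,\qquad k_4=k_1-r,\qquad p=2k_1-q-r .
\]
So the wave with the highest frequency depends on only one of $p,q,r$. We call this variable
$x$. We also introduce $\sigma=K_0(q-r)$, where $K_0$ is a large constant. Any two of
$p,q,r,\sigma$ are affine coordinates on $\R^4$.

Using $\psi$, we decompose $\mu$ dyadically in all four variables, with scales
$\rho_p,\rho_q,\rho_r,\rho_\sigma$. On a given piece, we name the three variables other than
$x$ as $y,y',y''$, so that $\rho_y\le\rho_{y'}\le\rho_{y''}$. We use the coordinates $(x,y)$
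and the lengths
\[
\ell_x=\min(1/H,\rho_x,\rho_{y'}),\qquad\ell_y=\min(1/L,\rho_y).
\]

Let $a$ be the product of the dyadic cut-offs, of $|T|^2\prod\phi(\log|k_j|)$ and of
$\prod e_{\xi^j}(z^j)$. All its derivatives in $(x/\ell_x,y/\ell_y)$ are bounded. Indeed, when
$x$ varies at fixed $y$, the variables that move have scale at least $\ell_x$. When $y$ varies
at fixed $x$, those that move have scale at least $\ell_y$, and the wave with the highest
frequency does not move.

On the piece we have $|y|\le2\rho_y$. Also $x$ lies in a known disc of radius
$C\min(\rho_x,\rho_{y'})$, because $(y,y')$ are coordinates. Hence in the scaled variables
$\supp a$ lies in a product of two discs, of radii $CH$ and $CL$.

\smallskip\noindent\emph{Step 2: the phase.}
Put
\[
\gamma_q=\rho_q,\qquad\gamma_r=\rho_r,\qquad\gamma_p=\rho_\sigma,\qquad
\gamma_\sigma=\max(\rho_q,\rho_r).
\]
Along the planes on which $q$, $r$, $p$ or $\sigma$ is constant, the gradient of $\Omega$ is a
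constant multiple of, respectively,
\[
\omega_4'-\omega_2',\qquad\omega_3'-\omega_2',\qquad\omega_3'-\omega_4',\qquad
\omega_3'+\omega_4'-2\omega_2' .
\]
By (H1) the first three have sizes comparable to $\gamma_q$, $\gamma_r$ and $\gamma_p$. The
fourth is needed only when $y=\sigma$. In that case $|q-r|\le4\max(|q|,|r|)/K_0$, so for large
$K_0$ its size is comparable to $\gamma_\sigma$. Thus $|\nabla_x\Omega|\asymp\gamma_y$ and
$|\nabla_y\Omega|\asymp\gamma_x$. In the scaled variables the gradient of $\Omega$ is therefore
comparable to
\[
g=\ell_x\gamma_y+\ell_y\gamma_x .
\]

The scaled derivatives of order at least two are also $O(g)$. To see this, recall that all
unscaled derivatives of $\Omega$ are bounded, and consider three cases.
\begin{itemize}
\item A mixed derivative is $O(\ell_x\ell_y)$. By the choice of $y$ we always have
$\ell_y\le\rho_y\le\gamma_y$.
\item Consider a derivative in $x$ alone. If $y$ is $q$ or $r$, it is $O(\ell_x\gamma_y)$,
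because $\Omega$ vanishes on $\{y=0\}$. If $y$ is $p$ or $\sigma$, it is $O(\ell_x^2)$, and
$\ell_x\le\rho_{y'}\le\gamma_y$.
\item Consider a derivative in $y$ alone. If $x$ is $q$ or $r$, it is $O(\ell_y\gamma_x)$ for
the same reason. If $x=p$, it is $O(\ell_y^2)$, and $\ell_y\le\rho_\sigma=\gamma_x$.
\end{itemize}
So Lemma~\ref{quad} applies with $\Phi=\Omega/g$ and $\Sigma=C/g$.

\smallskip\noindent\emph{Step 3: the quadrature.}
Take first $H=L=1$ and $\xi^j=0$ in the preceding estimates. They show that a piece has mass at
most $C\ell_x^2\ell_y^2/g\le C\ell_x\ell_y$, and this is at most a constant times its smallest
scale. There are $O(m^3)$ pieces with smallest scale $2^{-m}$. We may therefore drop those with
a scale below $N^{-A-1}$, at the price of an error $O(N^{-A})$. There remain $O(J^4)$ pieces,
and on them $g\ge cN^{-2A-2}$.

To each remaining piece we apply \eqref{rule} with $K=N^{\eta_0}$. The sum over $l$ is a
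Dirichlet kernel, which is evaluated in closed form. We obtain nodes and weights
\emph{independent of $\xi$}, such that
\[
\beta(\xi^2,\xi^3,\xi^4)=\sum_iw_i\prod_{j=2}^4e_{\xi^j}(z_i^j)+O(N^{-A})
\]
throughout the box, with $\sum|w_i|\le CN^C$. By Step 1 the number of nodes, and the cost of
generating them with their weights, is $O(J^4K^8H^2L^2)=O(J^4K^8N^2)$.

One transposed nonuniform FFT in six variables now gives all the modes of the box. We conclude
by taking $\eta_0$ small and summing over the $O(J^2)$ boxes.
\end{proof}

\subsection{Accuracy and optimality}

\begin{theorem}\label{sparse}
Let $s,\eta>0$. After a set-up of $O(N^{2+\eta})$ operations, which does not depend on $n$,
the scheme computes $I_JQ_J(n)$ from the $16N^2$ values of $n$ on $G_J$ in $O(N^2\log^2N)$
operations, and
\[
\|Q^\chi(n)-I_JQ_J(n)\|_\infty\le C\,\frac{\log^2N}{N^s}\,\|n\|_{C^s}^3 .
\]
In particular, on the unit ball of $C^s$, accuracy $\varepsilon$ is reached at a total cost of
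$O(\varepsilon^{-2/s-\eta})$ operations, for every $\eta>0$.
\end{theorem}

\begin{proof}
The Fourier coefficients of the $\Delta_jf$ are obtained by FFT. We evaluate each term of
\eqref{BJ} by the direct sum \eqref{conv}, which has $O(4^{j_2+j_3+j_4})$ terms. The total is
$O(J^24^J)$. The result has degree $O(N)$, so a further FFT gives its values on $G_J$.

We use the kernel modes of Proposition~\ref{modes} with $A=s+3$. This changes $B_J$ by at most
$CN^{-s}\prod\|f_j\|_G$, so Lemma~\ref{stab} remains valid for the computed operator.

By \eqref{s1} we have $\|Q^\chi(n)-Q_J(n)\|_G\le C\varepsilon_J\|n\|_{C^s}^3$. Since $B$ is an
average of products of translates, it is bounded on $C^s$. Hence
$\|Q^\chi(n)\|_{C^s}\le C\|n\|_{C^s}^3$, and \eqref{jack} completes the proof.
\end{proof}

\begin{theorem}\label{lower}
Consider a deterministic algorithm which reads at most $M$ point values of $n$, possibly chosen
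adaptively, and returns an approximation of $Q^\chi(n)$. For large $M$, there is $n\ge0$ in the
unit ball of $C^s$ for which its uniform error is at least $cM^{-s/2}$.
\end{theorem}

\begin{proof}
The constant $n_0=1/2$ satisfies $Q^\chi(n_0)=0$. The points with $q=0$ and $r\ne0$ are
regular points of $\{\Omega=0\}$, and $T\neq0$ near $q=r=0$. So $\mu$ gives positive mass to
every neighbourhood of $q=r=0$. It follows that $\Gamma=\varpi B(\chi,\chi,\chi)$ is bounded
below by a positive constant on some square.

In this square choose $M+1$ disjoint discs of radius $h\asymp M^{-1/2}$. One of them, with
centre $z_0$, contains no point read by the algorithm on the input $n_0$. Let $b\ge0$ be a bump
supported in it, with $\|b\|_{C^s}\le1/2$ and $b(z_0)=\|b\|_\infty\asymp h^s$. The algorithm
returns the same answer on $n_0$ and on $n_0+b$.

Let $Z_h$ be the set where $|z^j|\le h$ for some $j$. We evaluate the bracket in \eqref{Q} for
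$n=n_0+b$ at $z_0$. It equals $-n_0^2b(z_0)$ outside $Z_h$, and it is $O(h^s)$ on $Z_h$.
Therefore
\[
Q^\chi(n_0+b)(z_0)=-n_0^2\,\Gamma(z_0)\,b(z_0)+O\big(h^s\mu(Z_h)\big).
\]
As $h\to0$, the sets $Z_h$ decrease to a union of three planes in $\R^4$, which is $\mu$-null.
So $|Q^\chi(n_0+b)(z_0)|\ge ch^s$ for small $h$, and the error is at least $ch^s/2$ on one of
the two inputs.
\end{proof}

\subsection{The time-dependent scheme}

\begin{theorem}\label{time}
Let $n\in C([0,t_*];C^s)$ solve $\partial_tn=Q^\chi(n)$. Apply an explicit Runge--Kutta method
of order $\nu$ and step $\Delta t$ to $\dot m=Q_J(m)$, starting from the values of $n(0)$ on
$G_J$, and let $m_i$ be the iterates. For large $N$ and small $\Delta t$,
\[
\max_{i\Delta t\le t_*}\|I_Jm_i-n(i\Delta t)\|_\infty\le C\big(\Delta t^\nu+N^{-s}\log^2N\big).
\]
Thus the solution is computed with accuracy $\varepsilon$ in $O(\varepsilon^{-2/s-\eta})$
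operations, for every $\eta>0$.
\end{theorem}

\begin{proof}
Let $f$ lie in a bounded subset of $C^s$, and let $e$ be a grid function with
$\|e\|_G\le J^{-2}$. We expand the cubic map $Q_J(f+e)$. The terms linear in $e$ are controlled
by \eqref{s2}, and those of higher order by \eqref{s3}. With \eqref{s1} this gives
\begin{equation}\label{lip}
\|Q_J(f+e)-Q^\chi(f)\|_G\le C\big(\|e\|_G+\varepsilon_J\big).
\end{equation}

The map $Q^\chi$ is a continuous polynomial on the Banach space $C^s$. So the Runge--Kutta
method applied to it converges in $C^s$ at order $\nu$, and its stage values stay bounded in
$C^s$. Let $e_i$ be the difference on $G_J$ between its iterates and the $m_i$. Applying
\eqref{lip} at each stage, we get
\[
\|e_{i+1}\|_G\le(1+C\Delta t)\|e_i\|_G+C\Delta t\,\varepsilon_J ,
\]
as long as the differences between stage values are at most $J^{-2}$. Since $e_0=0$ and
$\varepsilon_J=o(J^{-2})$, induction gives $\|e_i\|_G\le C\varepsilon_J$ up to time $t_*$. The
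error bound follows from \eqref{jack}. For the cost, take $\Delta t\asymp\varepsilon^{1/\nu}$
with $\nu$ large.
\end{proof}

\section{Conclusions}

On deep water and on a bounded band, the exact nonlinear transfer can be evaluated on H\"older
spectra at a cost which is, up to an arbitrarily small power, that of reading the data. The
accuracy is the best that these data allow, up to logarithms. For spectra with no regularity
beyond the resolution of the grid, the cost $N^5$ is reduced to $N^{3+\eta}$, by a method that
applies to a general class of dispersion laws and kernels.

The results are asymptotic. The algorithms have not been implemented, and we do not know the
resolution at which they overtake existing codes. The constants depend on the width of the
band. The conservation laws hold only up to the error of the scheme, and positivity is not
guaranteed. We do not know whether the exponent $3$ in Theorem~\ref{full} is optimal.

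\appendix
\section*{Appendix: The interaction coefficient and the proof of Lemma~\ref{coef}}

Write $\langle ij\rangle_\pm=k_i\cdot k_j\pm|k_i||k_j|$. Up to a nonzero constant factor, the
deep-water coefficient \cite[Appendix~B]{PRZ} is given by
\begin{multline*}
(\omega_1\omega_2\omega_3\omega_4)^{1/2}\,T=-12|k_1||k_2||k_3||k_4|
+\langle12\rangle_+\langle34\rangle_+\\
+\langle13\rangle_-\langle24\rangle_-+\langle14\rangle_-\langle23\rangle_-+T_p+T_q+T_r,
\end{multline*}
where
\begin{align*}
T_p&=(\omega_1+\omega_2)^2\Big[\frac{4\langle12\rangle_-\langle34\rangle_-}{|p|-(\omega_1+\omega_2)^2}
-2\omega_3\omega_4\langle12\rangle_--2\omega_1\omega_2\langle34\rangle_-\Big],\\
T_q&=(\omega_1-\omega_3)^2\Big[\frac{4\langle13\rangle_+\langle24\rangle_+}{|q|-(\omega_1-\omega_3)^2}
-2\omega_2\omega_4\langle13\rangle_+-2\omega_1\omega_3\langle24\rangle_+\Big],
\end{align*}
and $T_r$ is obtained from $T_q$ by exchanging the indices $3$ and $4$. On the resonant set this
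expression is already symmetric, so it agrees there with its symmetrized versions. Its
homogeneity and rotation invariance are evident.

The group velocity $k\mapsto k/(2|k|^{3/2})$ is a diffeomorphism of the punctured plane. Its
inverse is Lipschitz on compact sets, which proves (H1).

For (H2), consider the functions that satisfy its derivative bounds at the points where all
$k_j\in\A$. They form an algebra $\mathcal S$, and the reciprocal of an element bounded away
from zero is again in $\mathcal S$. This algebra contains the smooth functions, as well as
$|x|$ and the components of $x/|x|$ for $x=p,q,r$. Since
$|p|-(\omega_1+\omega_2)^2\le-2\omega_1\omega_2$, we have $T_p\in\mathcal S$.

Next, $\omega_1-\omega_3=q\cdot G$ with $G$ smooth, so that
\[
\kappa:=\frac{(\omega_1-\omega_3)^2}{|q|}=|q|\Big(G\cdot\frac q{|q|}\Big)^2\in\mathcal S .
\]
The inequality $|q|\ge\big||k_1|-|k_3|\big|=|\omega_1-\omega_3|(\omega_1+\omega_3)$ gives
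\[
\kappa\le\frac{|\omega_1-\omega_3|}{\omega_1+\omega_3}\le1-c .
\]
The only non-smooth part of $T_q$ is a smooth multiple of $\kappa/(1-\kappa)$. Hence
$T_q\in\mathcal S$ and $T_q=O(|q|)$, and likewise for $T_r$. This proves (H2) and the
continuity of $T$. Finally, when all four vectors equal $k$, the formula gives
$T=-8|k|^3\ne0$. \qed

\end{document}
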